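# Leftovers for every extractor: Quadratic smoothing cost in privacy amplification without universal hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Security proofs in quantum cryptography usually bound a smooth min-entropy, and the price paid for the smoothing radius $\varepsilon$ determines how much key can be certified. Tan, Regula and Tomamichel [arXiv:2609.38306] showed that for 2-universal hashing this price is $\varepsilon^2$ rather than $2\varepsilon$. Their argument needs near-exact control of collision probabilities and gives no useful bound for the standard short-seed constructions. Here we prove that the quadratic cost holds for every quantum-proof strong extractor, with explicit dimension-independent constants and using only the extractor's guarantee for unsmoothed sources. In particular, Trevisan's extractor attains the optimal one-shot key length, up to logarithmic terms, with a polylogarithmic seed. For almost 2-universal hashing we remove both a factor of two and the dependence on the input alphabet from the known bound, so that the improved finite-size key lengths for BB84 remain valid for such families. Bounds in terms of measured smooth and Rényi entropies also extend to all extractors.

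## I. Introduction

Privacy amplification turns a partly secret string into a shorter key that is nearly uniform and independent of an adversary. The hash function used for this is selected by a public random seed, and the admissible key length is fixed by an entropy estimate for the raw string [1, 2]. In quantum key distribution (QKD), the estimate typically concerns a state within purified distance $\varepsilon$ of the true one. The security proof must then pay for replacing one state by the other. The smaller this payment, the larger the radius one can afford, and the more key the same data will yield.

The traditional payment is $2\varepsilon$, obtained from the triangle inequality [2]. Partial smoothing reduces it to $\varepsilon$ [3]. Work on Rényi entropies [4] and on second-order asymptotics [5] indicated that a linear cost is wasteful. Regula and Tomamichel [6] confirmed this with a leftover hash lemma for measured smooth entropies, which implies a cost of $\varepsilon^2$. Tan, Regula and Tomamichel [7] then sharpened the remaining entropy term and obtained longer keys for BB84. For universal hashing the picture is now close to complete. Regula and Cheng [8] showed that the lemma of [6] is tight up to a constant factor for $4^*$-universal families, and they determined the error exponents (see also [9]).

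These achievability results all rely on universal hashing, which requires long seeds. A 2-universal family from $n$ to $\ell$ bits needs at least $n-\ell$ seed bits [10]. Almost 2-universal families need only about $2\ell$ [2], and Trevisan's extractor needs polylogarithmically many [11, 12]. Short seeds are desirable whenever randomness is scarce or the raw string is much longer than the key, as in randomness expansion.

The improved smoothing has not reached these constructions. Ref. [7] does treat almost 2-universal families, but its bound multiplies the excess collision probability by the size of the input alphabet, which makes it vacuous for the usual short-seed parameters. For an arbitrary quantum-proof extractor, the smoothing cost available so far is, to our knowledge, still linear [12, Lemma 3.5].

The obstacle is noncommutativity. A classical source can be smoothed by deleting its overly likely part, and what remains is again a source. The corresponding operation in [6, 7] leaves a Hermitian operator that need not be positive. A second-moment calculation for a universal family can handle such an operator, but the definition of an extractor says nothing about it.

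We show that the definition of an extractor nevertheless suffices. The theorem below makes no assumption on the hash family, so it upgrades every quantum-proof strong extractor without reopening its security proof. We then apply it to short-seed extraction and to the finite-key analysis of [7, 13]. We also prove that the bound of [7] is essentially optimal within its own class of hash families. The room for improvement therefore lay in its hypothesis, which is what we remove.

## II. Main results

### A. Privacy amplification with arbitrary hash families

Let $\rho_{XE}=\sum_x|x\rangle\langle x|\otimes\rho_x$ be a finite-dimensional, possibly subnormalised, classical–quantum state. Let $\mathcal H=\{h_s:\mathcal X\to\mathcal Z\}_{s\in\mathcal S}$ be a finite family with an independent uniform public seed $S$. The secrecy error is

$$
\Delta(\rho,\mathcal H)=\mathbb E_S\,\tfrac12\big\|\omega^S_{ZE}-\pi_Z\otimes\rho_E\big\|_1,\qquad \omega^s_{ZE}=\sum_x|h_s(x)\rangle\langle h_s(x)|\otimes\rho_x, \tag{1}
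$$

where $\pi_Z$ is maximally mixed. Logarithms are to base two.

We describe the family only by its worst error on unsmoothed sources, and by a root-mean-square average of that error:

$$
\delta(k)=\sup\big\{\Delta(\tau,\mathcal H):\operatorname{Tr}\tau\le1,\ H_{\min}(X|E)_\tau\ge k\big\},\qquad
\bar\delta(k)^2=\int_0^1\delta(k+\log v)^2\,dv. \tag{2}
$$

Here $k\in\mathbb R$, and the supremum covers side information of every finite dimension. We call $\mathcal H$ a *quantum-proof $(k_0,\delta_0)$ extractor* if $\delta(k_0)\le\delta_0$. Defining this with normalised states only changes $\delta_0$ by at most a factor $(1-2^{k_0}/|\mathcal X|)^{-1}$ (Appendix A.1).

**Theorem 1 (Privacy amplification).** *Let $\mathcal H$ be any hash family, let $0\le\varepsilon<\sqrt{\operatorname{Tr}\rho}$, and suppose that $H^\varepsilon_{\min}(X|E)_\rho\ge k$. Then*

$$
\Delta(\rho,\mathcal H)\le\varepsilon^2+(1+12\varepsilon)\,\delta(k)+7\varepsilon\,\bar\delta(k). \tag{3}
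$$

*In particular, if $\mathcal H$ is a quantum-proof $(k_0,\delta_0)$ extractor and $k=k_0+r$ with $r\ge0$, then*

$$
\Delta(\rho,\mathcal H)\le\varepsilon^2+(1+19\varepsilon)\,\delta_0+10\,\varepsilon\sqrt{2^{-r}\delta_0}. \tag{4}
$$

The standard bound under the same hypotheses is $2\varepsilon+\delta_0$ [12]. Already at $r=0$, Eq. (4) replaces this by $O(\varepsilon^2+\delta_0)$, and a few spare bits of entropy suppress its last term. For example, take a secrecy target of $10^{-10}$ and $\delta_0=10^{-11}$. The standard bound permits $\varepsilon=4.5\times10^{-11}$, whereas Eq. (4) with $r=10$ permits $\varepsilon=9\times10^{-6}$.

The last term of (4) cannot be dropped. Its coefficient must be at least $2$, even without side information (Appendix C).

Applying the theorem to Trevisan's extractor gives the following.

**Corollary 2 (Short seeds).** *Let $\rho_{XE}$ be normalised, with $X$ an $n$-bit string, and let $0<\gamma<\varepsilon_{\rm sec}<1$. An explicit extractor with $O(\log^3(n/\gamma))$ seed bits achieves secrecy error at most $\varepsilon_{\rm sec}$ and key length*

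$$
\ell\ge H_{\min}^{\sqrt{\varepsilon_{\rm sec}-\gamma}}(X|E)_\rho-5\log\frac1\gamma-O(1). \tag{5}
$$

For any hash family, the converse of [6, Proposition 21] gives $\ell\le H_{\min}^{\sqrt{\varepsilon_{\rm sec}}}(X|E)_\rho+\log\frac1{1-\varepsilon_{\rm sec}}$. The smoothing radius in (5) is therefore optimal. The earlier analysis of the same extractor gave the radius $(\varepsilon_{\rm sec}-\gamma)/2$.

For a direct comparison with [7], call a family *$\mu$-almost 2-universal*, with $\mu\ge0$, if

$$
\Pr_S[h_S(x)=h_S(x')]\le\frac{1+\mu}{|\mathcal Z|}\qquad(x\ne x'). \tag{6}
$$

It is *$2^*$-universal* if (6) holds with equality and $\mu=0$. Given $H_{\min}^\varepsilon(X|E)_\rho\ge k$, Theorem 1 and Proposition 7 of [7] state that

$$
\Delta\le\varepsilon^2+\tfrac12\sqrt{\kappa(\varepsilon)\,(|\mathcal Z|-1)\,2^{-k}}\qquad(2^*\text{-universal}), \tag{7}
$$

$$
\Delta\le\varepsilon^2+\tfrac12\sqrt{2\kappa(\varepsilon)\,\big[|\mathcal Z|-1+\mu(|\mathcal X|-1)\big]\,2^{-k}}\qquad(\mu\text{-almost 2-universal}). \tag{8}
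$$

Here $\kappa(\varepsilon)=(1-\varepsilon^2)(1+3\varepsilon^2)$ for $\varepsilon\le1/\sqrt3$, and $\kappa(\varepsilon)=4/3$ otherwise.

**Theorem 3 (Almost 2-universal hashing).** *If $\mathcal H$ satisfies (6), $0\le\varepsilon<\sqrt{\operatorname{Tr}\rho}$ and $H^\varepsilon_{\min}(X|E)_\rho\ge k$, then*

$$
\Delta(\rho,\mathcal H)\le\varepsilon^2+\frac{1+21\varepsilon}{2}\sqrt{\mu+(|\mathcal Z|-1)\,2^{-k}}. \tag{9}
$$

In (8), the excess $\mu$ is multiplied by $(|\mathcal X|-1)2^{-k}$, which grows exponentially with the block length at any entropy rate below one. In (9) this factor is absent. The factor of two is also gone. Thus (9) improves on (8) for every $\mu\ge0$ whenever $\varepsilon\le0.019$ and $2^k\le|\mathcal X|-1$. At $\mu=0$ its entropy term matches that of (7) up to a factor $1+O(\varepsilon)$.

We do not improve the numerical value of (7) for $2^*$-universal families, and Appendix C shows that there is almost nothing to gain there. Writing $a=\frac12\sqrt{|\mathcal Z|2^{-k}}$, we construct examples that approach (7) to within $2a^2\varepsilon^2$ for every $\varepsilon\le1/\sqrt3$. In that range the coefficient $\kappa(\varepsilon)$ is therefore optimal.

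The method also covers the other entropies used in current security proofs. Let $H_2^{\eta,\mathbb M}$ be the measured smooth collision entropy of [6], and let $\widetilde H_\alpha^\uparrow$ be the sandwiched Rényi conditional entropy.

**Theorem 4 (Measured and Rényi entropies).** *Let $\mathcal H$ be any hash family, $\rho_{XE}$ a normalised state, $k\in\mathbb R$, $0\le\eta<1$ and $\alpha>1$. Then*

$$
\Delta(\rho,\mathcal H)\le\eta+10\,\bar\delta(k)\qquad\text{if }H_2^{\eta,\mathbb M}(X|E)_\rho\ge k, \tag{10}
$$

$$
\Delta(\rho,\mathcal H)\le3\,\delta(k)+2^{\frac{\alpha-1}{\alpha}\left(k+1-\widetilde H^\uparrow_\alpha(X|E)_\rho\right)}. \tag{11}
$$

*Under (6), the term $10\,\bar\delta(k)$ may be replaced by $\frac{11}2\sqrt{\mu+(|\mathcal Z|-1)2^{-k}}$.*

Equation (10) is the counterpart of the leftover hash lemma of [6] for general extractors. Equation (11) plays the role of Dupuis's bound [4]: it lets a Rényi entropy estimate be used with any extractor, without a conversion to smooth min-entropy.

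### B. Security analysis

Consider the protocol of Tomamichel and Leverrier [13] with ideal BB84 measurements, as analysed in [7]. A uniformly random subset of the $m$ rounds is tested, and $n$ rounds are kept for the key. The test passes if its error rate is below $Q_{\rm tol}$. Reconciliation discloses at most $\mathrm{leak}_{\rm ec}$ bits, and verification uses a tag of $t$ bits.

For $0<\nu<\frac12-Q_{\rm tol}$, let $\varepsilon_{\rm pe}$ be the worst-case probability that the test passes while the key rounds have error rate at least $Q_{\rm tol}+\nu$. With $h_2$ the binary entropy, put

$$
H_*=n\,[1-h_2(Q_{\rm tol}+\nu)]-\mathrm{leak}_{\rm ec}-t. \tag{12}
$$

**Theorem 5 (Finite-key security).** *Let privacy amplification use any family $\mathcal H$ with $\ell$ output bits. Then the protocol is $(2^{-t}+\varepsilon_{\rm pe}+\varepsilon_{\rm pa})$-secure, where*

$$
\varepsilon_{\rm pa}=(1+12\sqrt{\varepsilon_{\rm pe}})\,\delta(H_*)+7\sqrt{\varepsilon_{\rm pe}}\;\bar\delta(H_*). \tag{13}
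$$

*If $\mathcal H$ satisfies (6) with $\mu\le2^{\ell-H_*-2}$, and $\varepsilon_{\rm pe}\le10^{-6}$, one may instead take $\varepsilon_{\rm pa}=\sqrt{2^{\ell-H_*}/3}$.*

The last expression is exactly the one obtained in [7, Theorem 2] for $2^*$-universal families. At security targets of $10^{-6}$ or below, every key length certified by that theorem thus remains valid for these almost 2-universal families.

As an illustration, take the short-block point in [7, Table 2]. It has $n=1439$, $\ell=284$ and $\sqrt{2^{\ell-H_*}/3}\approx1.648\times10^{-11}$, so $\mu\le2^{-73}$ suffices. Use the polynomial construction discussed in [2]. Pad $x$ and split it into four elements $x_0,\dots,x_3$ of $\mathbb F_{2^{360}}$. For uniform field elements $u,v$, output the first $\ell$ bits of $v\sum_ix_iu^i$. A nonzero polynomial of degree at most three has at most three roots, so the collision probability is at most $2^{-\ell}+3\cdot2^{-360}$. This gives $\mu=3\cdot2^{-76}$.

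The same 284-bit key is therefore certified with a 720-bit seed. A uniform Toeplitz matrix uses 1722 bits, and any 2-universal family needs at least 1155. For this family the bound (8) exceeds one.

## III. Methods

We first reduce the smoothing problem to a second-moment estimate, and then explain how the extractor property supplies that estimate. Full proofs are in the Appendix.

### A. Distinguishers and the cross term

As in [8, 14], we work with the adversary's test. An optimal test defines a Hermitian *bias operator* $F$ on $XE$ with $\|F\|_\infty\le1$ and $\Delta(\rho,\mathcal H)=\operatorname{Tr}F\rho$.

Let $\rho'$ be the smoothed state. Following [7, Lemma 5], write $\rho=BB^\dagger$ with $B=g\sqrt{\rho'}+C$, where $0\le g\le1$ and $\|C\|_2\le\varepsilon$. Expanding gives

$$
\operatorname{Tr}F\rho\le\delta(k)+2\varepsilon\,\big\|F\sqrt{\rho'}\big\|_2+\varepsilon^2. \tag{14}
$$

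The trivial estimate $\|F\sqrt{\rho'}\|_2\le1$ returns a linear cost, so we must show that $\operatorname{Tr}F^2\rho'$ is small. The extractor property only controls the first moment $\operatorname{Tr}F\rho'$. That moment does not see the part of $F$ that maps the support of $\rho'$ into a much larger orthogonal space.

### B. From first to second moments

Classically, an extractor is a sampler: a given test has large bias on only about $2^k$ inputs [15]. A correspondence between matrix samplers and quantum-proof extractors was recently given by Cheng and Wu [16]. We need a statement of this kind for *rectangular* matrices, with a bound that depends only on the number of columns.

To obtain it, we restrict the input of the test to a $d$-dimensional subspace of $E$ and compress its output with a Gaussian matrix. This turns the unseen part of $F$ into a valid test on a new source, where the extractor property applies. It follows that the restricted bias operator has at most $2^{k+1}d$ large singular values. The combination of a Gaussian matrix with a polar decomposition, and the resulting constant $8/(3\pi)$, are borrowed from rounding schemes for the little Grothendieck problem [17].

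The min-entropy, however, refers to a state $\sigma_E$ with an arbitrary spectrum. Treating its eigenspaces separately by pinching would cost a factor that depends on $\sigma_E$. We instead use the nested subspaces spanned by its leading eigenvectors. Sylvester's law of inertia yields one projection that removes the large singular values on all of these subspaces at once. Outside this projection $F$ is small in operator norm, and the projection has weight at most $2^{k+1}$ under $\mathbb I_X\otimes\sigma_E$. Theorems 1, 3 and 4 all follow from this decomposition.

## Appendix A: Privacy amplification

### A.1 Entropy, distance and test conventions

We have $H_{\min}(X|E)_\rho\ge k$ if and only if $\rho_{XE}\le2^{-k}\,\mathbb I_X\otimes\sigma_E$ for some normalised state $\sigma_E$. The purified distance between subnormalised states $\rho$ and $\rho'$ is $\sqrt{1-g^2}$, where

$$
g=\big\|\sqrt\rho\sqrt{\rho'}\big\|_1+\sqrt{(1-\operatorname{Tr}\rho)(1-\operatorname{Tr}\rho')}. \tag{A1}
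$$

The entropy $H_{\min}^\varepsilon$ is the maximum of $H_{\min}$ over subnormalised $\rho'$ within distance $\varepsilon$. Dephasing $X$ shows that the maximiser can be taken classical–quantum.

The entropies $H_2^{\eta,\mathbb M}$ and $\widetilde H^\uparrow_\alpha$ equal $-\inf_{\sigma_E}D(\rho\|\mathbb I_X\otimes\sigma_E)$, with $D=D_2^{\eta,\mathbb M}$ and the sandwiched divergence $D=\widetilde D_\alpha$ respectively. We use one property of each. For a normalised $\rho$, an operator $\xi\ge0$ with finite divergence, and $0\le W\le\mathbb I$,

$$
\operatorname{Tr}W\rho\le\eta+\sqrt{2^{D_2^{\eta,\mathbb M}(\rho\|\xi)}\operatorname{Tr}W^2\xi},\qquad
\operatorname{Tr}W\rho\le\Big(2^{\widetilde D_\alpha(\rho\|\xi)}\operatorname{Tr}W\xi\Big)^{\frac{\alpha-1}\alpha}. \tag{A2}
$$

The first follows from the variational formula $2^{D_2^{\eta,\mathbb M}(\rho\|\xi)}=\sup_{0\le W\le\mathbb I}(\operatorname{Tr}W\rho-\eta)_+^2/\operatorname{Tr}W^2\xi$ of [6], restated in [8, Sec. II]. The second is data processing [18] under the measurement $\{W,\mathbb I-W\}$.

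The function $\delta$ is nonincreasing and at most one, so $\delta\le\bar\delta\le1$. Multiplying a source by $2^{-j}$ raises its min-entropy by $j$ and multiplies its error by $2^{-j}$. Hence

$$
\delta(k-j)\le2^j\,\delta(k)\qquad(j\ge0). \tag{A3}
$$

Suppose an error bound $\delta_0$ at entropy $k_0$ is known only for normalised sources, and let $u=2^{k_0}/|\mathcal X|<1$. Given a subnormalised $\tau\le2^{-k_0}\mathbb I\otimes\sigma$, adjoin an orthogonal vector $|\bot\rangle$ to $E$ and set

$$
\tilde\tau=(1-u)\tau+\big[1-(1-u)\operatorname{Tr}\tau\big]\,\pi_X\otimes|\bot\rangle\langle\bot|.
$$

This state is normalised and bounded by $2^{-k_0}\mathbb I\otimes[(1-u)\sigma+u|\bot\rangle\langle\bot|]$. Its block structure gives $\Delta(\tilde\tau,\mathcal H)\ge(1-u)\Delta(\tau,\mathcal H)$. Therefore

$$
\delta(k_0)\le\frac{\delta_0}{1-2^{k_0}/|\mathcal X|}. \tag{A4}
$$

Finally, put $\chi_{szx}=\mathbf 1[h_s(x)=z]-1/|\mathcal Z|$. A *test* is a family $N=(N_{sz})$ of matrices of a common, possibly rectangular, shape with $\|N_{sz}\|_\infty\le\frac12$. Its *bias operator* is

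$$
F=\bigoplus_xF_x,\qquad F_x=\mathbb E_S\sum_z\chi_{Szx}N_{Sz}. \tag{A5}
$$

Since $\sum_z|\chi_{szx}|\le2$, we have $\|F\|_\infty\le1$. By duality of the trace and operator norms,

$$
\Delta(\rho,\mathcal H)=\tfrac12\,\mathbb E_S\sum_z\Big\|\sum_x\chi_{Szx}\rho_x\Big\|_1=\max_{N\text{ Hermitian}}\operatorname{Tr}F\rho. \tag{A6}
$$

Throughout, $|A|=\sqrt{A^\dagger A}$ and $c=3\pi/4$.

### A.2 Rectangular tests

Let $\Gamma$ be an $n\times n$ matrix of independent complex Gaussians with mean zero and variance $1/n$. As $n\to\infty$, its norm converges to $2$, and its singular value distribution converges to the density $\frac1\pi\sqrt{4-s^2}$ on $[0,2]$ [19]. This density has mean $8/(3\pi)$. Gaussian concentration of the norm and unitary invariance then give

$$
\mathbb E\,(\|\Gamma\|_\infty-2)_+\to0,\qquad\mathbb E\,|\Gamma|=\gamma_n\mathbb I\quad\text{with}\quad\liminf_{n\to\infty}\gamma_n\ge\frac8{3\pi}. \tag{A7}
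$$

**Lemma 6 (Gaussian compression).** *Let $F$ be the bias operator of a test of shape $D\times d$ with $D\ge d$. Let $P=\bigoplus_xP_x\ge0$ have $d\times d$ blocks. Suppose that $\Delta(\tau,\mathcal H)\le\Delta_0$ for every classical–quantum $\tau_{XE'}\ge0$ satisfying*

$$
\operatorname{Tr}\tau=\operatorname{Tr}P,\qquad\dim E'\cdot\|\tau\|_\infty=2d\,\|P\|_\infty,\qquad\dim E'\cdot\operatorname{Tr}\tau^2=2d\operatorname{Tr}P^2. \tag{A8}
$$

*Then $\operatorname{Tr}P|F|\le c\,\Delta_0$.*

**Proof.** Fix $m\in\mathbb N$ and put $n=dm$. Let $G$ be an $n\times Dm$ matrix of independent complex Gaussians with mean zero and variance $1/n$. Since $D\ge d$, there are isometries $U_{sz}$ and $U_x$ with $N_{sz}=U_{sz}|N_{sz}|$ and $F_x=U_x|F_x|$. Each of the matrices

$$
\Gamma_{sz}=G(U_{sz}\otimes\mathbb I_m),\qquad\Gamma_x=G(U_x\otimes\mathbb I_m)
$$

is distributed as $\Gamma$. No independence between them is needed.

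Let $\Lambda=\max_{s,z}\|\Gamma_{sz}\|_\infty$, which is almost surely positive. Then

$$
\widehat N_{sz}=\frac1\Lambda\begin{pmatrix}0&G(N_{sz}\otimes\mathbb I_m)\\(N_{sz}\otimes\mathbb I_m)^\dagger G^\dagger&0\end{pmatrix}
$$

is a Hermitian test on $E'=\mathbb C^{2n}$. By linearity, the blocks $\widehat F_x$ of its bias operator have the same form, with $F_x$ in place of $N_{sz}$.

Write $\Gamma_x=O_x|\Gamma_x|$ with $O_x$ unitary, and define

$$
J_x=\frac1{\sqrt2}\begin{pmatrix}O_x\\\mathbb I_n\end{pmatrix},\qquad\tau_x=\frac1m\,J_x(P_x\otimes\mathbb I_m)J_x^\dagger.
$$

Each $J_x$ is an isometry, so $\tau$ satisfies (A8). Moreover, $J_x^\dagger\widehat F_xJ_x$ is the Hermitian part of $\Lambda^{-1}|\Gamma_x|\,(|F_x|\otimes\mathbb I_m)$. By (A6) we have $\operatorname{Tr}\widehat F\tau\le\Delta_0$, that is,

$$
\frac1m\sum_x\operatorname{Re}\operatorname{Tr}\big[\,|\Gamma_x|\,(|F_x|P_x\otimes\mathbb I_m)\big]\le\Lambda\,\Delta_0.
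$$

Taking the expectation over $G$ gives

$$
\gamma_n\operatorname{Tr}P|F|\le\Delta_0\,\mathbb E\Lambda\le\Delta_0\big[2+|\mathcal S||\mathcal Z|\;\mathbb E(\|\Gamma\|_\infty-2)_+\big].
$$

Letting $m\to\infty$ and using (A7) proves the claim. ∎

Consider now the bias operator $F$ of a Hermitian test on $E$, and let $\theta>0$. We say that $F$ is *$(k,\theta,\beta)$-sparse* if, for every $d$ and every isometry $V:\mathbb C^d\to E$, the operator $\bigoplus_xF_xV$ has the following two properties:

1. At most $2^{k+1}d$ of its singular values are greater than or equal to $\theta$.
2. The squares of those singular values sum to at most $2^{k+1}d\,\beta^2$.

**Lemma 7.** *For every $k\in\mathbb R$ and $\theta>c\,\delta(k)$, the bias operator of any Hermitian test is $(k,\theta,c\,\bar\delta(k))$-sparse.*

**Proof.** The operator $F^V=\bigoplus_xF_xV$ is the bias operator of the rectangular test $(N_{sz}V)$. Let $s_1\ge s_2\ge\cdots$ be its singular values. Choose an eigenbasis of $|F^V|$ that respects the blocks, and let $P$ be $1/i$ times the projection onto the leading $i$ eigenvectors.

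Any $\tau$ obeying (A8) is normalised and satisfies $\tau\le\frac{2d}i\,\mathbb I_X\otimes\pi_{E'}$. Lemma 6 therefore gives

$$
s_i\le\operatorname{Tr}P|F^V|\le c\,\delta\Big(\log\frac i{2d}\Big).
$$

In particular, $s_i<\theta$ whenever $i\ge2^{k+1}d$, which is property 1. Since $\delta$ is nonincreasing,

$$
\sum_{i:\,s_i\ge\theta}s_i^2\le c^2\int_0^{2^{k+1}d}\delta\Big(\log\frac u{2d}\Big)^2du=2^{k+1}d\,c^2\,\bar\delta(k)^2,
$$

which is property 2. ∎

### A.3 An exceptional projection

**Lemma 8.** *Let $F$ be $(k,\theta,\beta)$-sparse, let $\sigma_E$ be a normalised state, and put $\xi=\mathbb I_X\otimes\sigma_E$. There is an orthogonal projection $R=\bigoplus_xR_x$ such that*

$$
\|F(\mathbb I-R)\|_\infty\le\theta,\qquad\operatorname{Tr}R\xi\le2^{k+1},\qquad\operatorname{Tr}RF^2R\,\xi\le2^{k+1}(\beta+\theta)^2. \tag{A9}
$$

**Proof.** Let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of $\sigma_E$, and set $\lambda_{D+1}=0$. Let $\mathcal V_j$ be the span of the first $j$ eigenvectors, and let $\Pi_j$ be $\mathbb I_X$ tensored with the projection onto $\mathcal V_j$. With $w_j=\lambda_j-\lambda_{j+1}\ge0$, we have

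$$
\xi=\sum_jw_j\Pi_j,\qquad\sum_jj\,w_j=1. \tag{A10}
$$

Fix $x$ and consider the Hermitian form $Q_x(v)=\|F_xv\|^2-\theta^2\|v\|^2$. Let $n_{xj}$ be the number of singular values of $F_x|_{\mathcal V_j}$ that are at least $\theta$. The restriction of $Q_x$ to $\mathcal V_j$ then has exactly $j-n_{xj}$ negative eigenvalues.

Start from $\mathcal W_{x0}=\{0\}$. For $j=1,\dots,D$, extend $\mathcal W_{x,j-1}$ to a subspace $\mathcal W_{xj}\subseteq\mathcal V_j$ on which $Q_x$ is negative definite and which is maximal under inclusion with this property.

The form is nondegenerate on $\mathcal W_{xj}$. Hence $\mathcal V_j$ is the direct sum of $\mathcal W_{xj}$ and its $Q_x$-orthogonal complement. On that complement $Q_x\ge0$, because a vector with $Q_x<0$ could be added to $\mathcal W_{xj}$. Sylvester's law of inertia now gives

$$
\dim\mathcal W_{xj}=j-n_{xj}.
$$

Let $\mathbb I-R_x$ be the ordinary orthogonal projection onto $\mathcal W_{xD}$. The first bound in (A9) holds because $Q_x\le0$ on this subspace.

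The projection $R_x$ annihilates every $\mathcal W_{xj}$. Therefore

$$
\operatorname{rank}(R\Pi_j)\le n_j:=\sum_xn_{xj}\le2^{k+1}j.
$$

Since $R\Pi_j$ is a contraction, $\operatorname{Tr}R\Pi_j=\|R\Pi_j\|_2^2\le2^{k+1}j$. Summing with the weights in (A10) proves the second bound.

For the third, write $FR\Pi_j=F\Pi_j-F(\mathbb I-R)\Pi_j$. This operator has rank at most $n_j$. By Weyl's inequality, its $i$th singular value is at most $s_i(F\Pi_j)+\theta$. Hence

$$
\|FR\Pi_j\|_2\le\Big(\sum_{i\le n_j}s_i(F\Pi_j)^2\Big)^{1/2}+\theta\sqrt{n_j}\le\sqrt{2^{k+1}j}\;(\beta+\theta).
$$

Squaring and summing with the weights in (A10) completes the proof. ∎

### A.4 Bounds on the bias

**Proposition 9.** *Let $F$ be a $(k,\theta,\beta)$-sparse bias operator.*

*(i) If $\rho$ is subnormalised, $0\le\varepsilon<\sqrt{\operatorname{Tr}\rho}$ and $H_{\min}^\varepsilon(X|E)_\rho\ge k$, then*

$$
\operatorname{Tr}F\rho\le\varepsilon^2+\delta(k)+2\varepsilon\big[(1+\sqrt2)\,\theta+\sqrt2\,\beta\big].
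$$

*(ii) If $\rho$ is normalised and $H_2^{\eta,\mathbb M}(X|E)_\rho\ge k$, then*

$$
\operatorname{Tr}F\rho\le\eta+\big(\tfrac2{\sqrt3}+\sqrt2\big)\theta+\sqrt2\,\beta.
$$

*(iii) If $\rho$ is normalised and $\alpha>1$, then*

$$
\operatorname{Tr}F\rho\le\tfrac2{\sqrt3}\,\theta+2^{\frac{\alpha-1}\alpha\left(k+1-\widetilde H_\alpha^\uparrow(X|E)_\rho\right)}.
$$

**Proof.** (i) Choose a subnormalised classical–quantum $\rho'$ within distance $\varepsilon$ of $\rho$ such that $\rho'\le2^{-k}\xi$, where $\xi=\mathbb I_X\otimes\sigma_E$. Put $A=\sqrt{\rho'}$. With $R$ from Lemma 8,

$$
\|FA\|_2\le\|F(\mathbb I-R)A\|_2+\|FRA\|_2\le\theta+\sqrt{2^{-k}\operatorname{Tr}RF^2R\,\xi}\le\theta+\sqrt2\,(\beta+\theta). \tag{A11}
$$

We now use the decomposition from [7, Lemma 5]. Let $B=\sqrt\rho\,U$, with the unitary $U$ chosen so that $\operatorname{Tr}AB=\|\sqrt\rho\sqrt{\rho'}\|_1$. Set $C=B-gA$, with $g$ as in (A1). Then

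$$
\begin{aligned}
\|C\|_2^2&=\operatorname{Tr}\rho+g^2\operatorname{Tr}\rho'-2g\big\|\sqrt\rho\sqrt{\rho'}\big\|_1\\
&=1-g^2-\Big(\sqrt{1-\operatorname{Tr}\rho}-g\sqrt{1-\operatorname{Tr}\rho'}\Big)^2\le\varepsilon^2.
\end{aligned}
$$

Since $\rho=BB^\dagger$,

$$
\operatorname{Tr}F\rho=g^2\operatorname{Tr}F\rho'+2g\operatorname{Re}\operatorname{Tr}C^\dagger FA+\operatorname{Tr}C^\dagger FC.
$$

The first term is at most $\delta(k)$ by (A6). The second is at most $2\varepsilon\|FA\|_2$ by the Cauchy–Schwarz inequality. The third is at most $\varepsilon^2$ because $F\le\mathbb I$. Inserting (A11) proves (i).

(ii), (iii) Fix $\sigma_E$ for which the relevant divergence is finite. Take $\xi$ and $R$ as in Lemma 8, and let $p=\operatorname{Tr}R\rho$. The operator $F-RFR$ is the Hermitian part of $(\mathbb I+R)F(\mathbb I-R)$. Therefore

$$
\operatorname{Tr}(F-RFR)\rho\le\theta\,\big\|(\mathbb I+R)\sqrt\rho\big\|_2\,\big\|(\mathbb I-R)\sqrt\rho\big\|_2=\theta\sqrt{(1+3p)(1-p)}\le\tfrac2{\sqrt3}\,\theta. \tag{A12}
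$$

For (ii), let $W$ be the positive part of $RFR$. Then $0\le W\le\mathbb I$ and $W^2\le(RFR)^2\le RF^2R$. By (A2) and (A9),

$$
\operatorname{Tr}RFR\,\rho\le\operatorname{Tr}W\rho\le\eta+(\beta+\theta)\sqrt{2^{k+1+D_2^{\eta,\mathbb M}(\rho\|\xi)}}.
$$

For (iii), use $RFR\le R$. Applying (A2) with $W=R$ gives

$$
\operatorname{Tr}RFR\,\rho\le p\le2^{\frac{\alpha-1}\alpha\left(k+1+\widetilde D_\alpha(\rho\|\xi)\right)}.
$$

In both cases, add (A12) and take the infimum over $\sigma_E$. ∎

### A.5 Proofs for general families

**Proof of Theorem 1.** Choose $F$ attaining the maximum in (A6). By Lemma 7, Proposition 9(i) applies with $\beta=c\,\bar\delta(k)$ and any $\theta>c\,\delta(k)$. Let $\theta$ decrease to $c\,\delta(k)$. Since $2c(1+\sqrt2)<12$ and $2\sqrt2\,c<7$, this gives (3).

Now let $k=k_0+r$, so that $\delta(k)\le\delta_0$. For $v\ge2^{-r}$ we have $\delta(k+\log v)\le\delta_0$. For smaller $v$, Eq. (A3) gives $\delta(k+\log v)\le\min\{1,2^{-r}\delta_0/v\}$. Hence

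$$
\bar\delta(k)^2\le\delta_0^2+\int_0^\infty\min\{1,2^{-r}\delta_0/v\}^2\,dv=\delta_0^2+2\cdot2^{-r}\delta_0.
$$

Substituting $\bar\delta(k)\le\delta_0+\sqrt{2\cdot2^{-r}\delta_0}$ into (3) and using $7\sqrt2<10$ gives (4). ∎

**Proof of Theorem 4, Eqs. (10) and (11).** Use parts (ii) and (iii) of Proposition 9 with the same $F$, $\beta$ and $\theta$. The claims follow from $\delta\le\bar\delta$, $c\,(2/\sqrt3+2\sqrt2)<10$ and $2c/\sqrt3<3$. ∎

**Proof of Corollary 2.** We use the following result [12, Corollary 5.4]. For $k_0\le n$ and $\delta_1>0$, there is an explicit strong extractor with error at most $\delta_1$ on all normalised sources with $H_{\min}(X|E)\ge k_0$. Its output length is $\ell=k_0-4\log(1/\delta_1)-O(1)$, and its seed length is $O(\log^2(n/\delta_1)\log\ell)$.

Put $\varepsilon=\sqrt{\varepsilon_{\rm sec}-\gamma}$, $k=H_{\min}^\varepsilon(X|E)_\rho$, $r=\log(10/\gamma)$, $k_0=k-r$ and $\delta_1=\gamma/80$. If the resulting $\ell$ is not positive, there is nothing to prove.

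The smoothed state has trace at least $1-\varepsilon^2>\gamma$ and at most $2^{n-k}$. It follows that $k_0\le n-1$. By (A4), the extractor therefore has $\delta(k_0)\le\gamma/40$. Equation (4) now gives $\Delta\le\varepsilon^2+\gamma/2+\gamma/2=\varepsilon_{\rm sec}$, and the output length satisfies (5). ∎

### A.6 Almost 2-universal families

Assume (6), and write $b=\frac12\sqrt{\mu+(|\mathcal Z|-1)2^{-k}}$. The next lemma is the usual second-moment calculation [1, 2]. We apply it only to positive operators, which is why an upper bound on the collision probability suffices.

**Lemma 10.** *Let $\tau_{XE}$ be a subnormalised classical–quantum state.*

*(i) If $H_{\min}(X|E)_\tau\ge k$, then $\Delta(\tau,\mathcal H)\le b$.*

*(ii) If $\dim E\cdot\operatorname{Tr}\tau_{XE}^2\le2^{-k}$, then $\Delta(\tau,\mathcal H)\le\sqrt2\,b$.*

**Proof.** Let $\zeta\ge0$ be an operator on $E$ whose support contains that of $\tau_E$. For $Y$ supported there, write $\tilde Y=\zeta^{-1/4}Y\zeta^{-1/4}$. Hölder's inequality gives $\|Y\|_1\le\sqrt{\operatorname{Tr}\zeta}\,\|\tilde Y\|_2$. We also have

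$$
\mathbb E_S\sum_z\chi_{Szx}\chi_{Szx'}=\Pr_S[h_S(x)=h_S(x')]-\frac1{|\mathcal Z|},\qquad\operatorname{Tr}\tilde\tau_x\tilde\tau_{x'}\ge0.
$$

Applying the Cauchy–Schwarz inequality to (A6) therefore yields

$$
\begin{aligned}
4\Delta(\tau,\mathcal H)^2&\le|\mathcal Z|\operatorname{Tr}\zeta\;\mathbb E_S\sum_z\Big\|\sum_x\chi_{Szx}\tilde\tau_x\Big\|_2^2\\
&\le\operatorname{Tr}\zeta\,\Big[(|\mathcal Z|-1)\sum_x\operatorname{Tr}\tilde\tau_x^2+\mu\operatorname{Tr}\tilde\tau_E^2\Big].
\end{aligned}
$$

For (i), take $\zeta=\tau_E$. Then $\operatorname{Tr}\zeta=\operatorname{Tr}\tilde\tau_E^2\le1$. Using $\tau_x\le2^{-k}\sigma_E$,

$$
\sum_x\operatorname{Tr}\tilde\tau_x^2\le2^{-k}\operatorname{Tr}\Big[\sigma_E\sum_x\tau_E^{-1/2}\tau_x\tau_E^{-1/2}\Big]\le2^{-k}.
$$

For (ii), take $\zeta=\tau_E+\pi_E$. Then $\operatorname{Tr}\zeta\le2$ and $\operatorname{Tr}\tilde\tau_E^2=\operatorname{Tr}\tau_E^2\zeta^{-1}\le1$. Since $\|\zeta^{-1}\|_\infty\le\dim E$, we also have $\sum_x\operatorname{Tr}\tilde\tau_x^2\le2^{-k}$. ∎

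**Proof of Theorem 3 and of the last claim of Theorem 4.** We show that the bias operator of every Hermitian test is $(k,\theta,\sqrt2\,cb)$-sparse for all $\theta>cb$. Lemma 10(i) gives $\delta(k)\le b$, so property 1 follows from Lemma 7.

For property 2, fix an isometry $V:\mathbb C^d\to E$. Let $T$ be obtained from $|F^V|$ by setting all eigenvalues below $\theta$ to zero. Put $\Sigma=\operatorname{Tr}T^2$, which we may assume is positive, and define

$$
P=\frac T{\sqrt{2^{k+1}d\,\Sigma}}.
$$

Since $\operatorname{rank}T\le2^{k+1}d$, the Cauchy–Schwarz inequality gives $\operatorname{Tr}P\le1$. Also $2d\operatorname{Tr}P^2=2^{-k}$. Every $\tau$ obeying (A8) thus meets the hypothesis of Lemma 10(ii). By Lemma 6,

$$
\sqrt{\frac\Sigma{2^{k+1}d}}=\operatorname{Tr}P|F^V|\le\sqrt2\,cb,
$$

which is property 2.

Now apply Proposition 9 to an optimal test, with $\beta=\sqrt2\,cb$, and let $\theta$ decrease to $cb$. Part (i) gives (9), because $2c(3+\sqrt2)<21$. Part (ii) gives $\Delta\le\eta+11b$, because $c\,(2/\sqrt3+\sqrt2+2)<11$. ∎

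## Appendix B: Proof of Theorem 5

By [13, Lemma 1], the total security error is at most the sum of the correctness and secrecy errors. The correctness error is at most $2^{-t}$ [13, Theorem 2]. This holds for any privacy amplification family, since equal strings are hashed to equal keys.

Let $\rho_{XE}$ be the subnormalised state on the event that both parameter estimation and verification accept. The system $E$ contains the adversary's memory and the public transcript, apart from the independent seed $S$. The secrecy error is $\Delta(\rho,\mathcal H)$.

If $\operatorname{Tr}\rho\le\varepsilon_{\rm pe}$, then $\Delta(\rho,\mathcal H)\le\operatorname{Tr}\rho\le\varepsilon_{\rm pe}$ and we are done. Otherwise, the uncertainty relation argument of [13], in the form given in [7, Eq. (7) and Appendix B], shows that

$$
H_{\min}^{\sqrt{\varepsilon_{\rm pe}}}(X|E)_\rho\ge H_*.
$$

This estimate concerns the state before hashing and does not involve $\mathcal H$. Theorem 1 with $\varepsilon=\sqrt{\varepsilon_{\rm pe}}$ and $k=H_*$ then gives (13).

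Under the additional assumptions, we use Theorem 3 instead and obtain

$$
\Delta(\rho,\mathcal H)-\varepsilon_{\rm pe}\le\frac{1.021}2\sqrt{\frac54\,2^{\ell-H_*}}\le\sqrt{\frac{2^{\ell-H_*}}3}.\qquad∎
$$

## Appendix C: Optimality

The first example shows that the cross term in (4) is necessary.

**Proposition 11.** *Let $r\ge0$ be an integer, and let $w\in(0,1)$ and $\varepsilon\ge0$ satisfy $\varepsilon^2+2^{-r}w\le1$. There are families indexed by $k_0\to\infty$ with $\limsup\delta(k_0)\le w$, and sources without side information with $H_{\min}^\varepsilon(X)\ge k_0+r$, such that*

$$
\liminf\Delta\ge\Big(\varepsilon\sqrt{1-2^{-r}w}+\sqrt{(1-\varepsilon^2)\,2^{-r}w}\Big)^2. \tag{C1}
$$

As $w\to0$, the right-hand side is $\varepsilon^2+2\varepsilon\sqrt{(1-\varepsilon^2)2^{-r}w}+O(w)$. Taking $\varepsilon$ small shows that the constant $10$ in (4) cannot be replaced by any number below $2$.

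**Proof.** Take $|\mathcal X|=2^{k_0+r}$ and $|\mathcal Z|=2^{\lfloor k_0/2\rfloor}$. Fix a set $\mathcal B$ of $\lfloor w2^{k_0}\rfloor$ inputs. Let $\mathcal H$ consist of all functions that send $\mathcal B$ to one fixed output.

A source of min-entropy $k_0$ has weight at most $w$ on $\mathcal B$, and the family is 2-universal on the complement. The triangle inequality and Lemma 10(i) give $\delta(k_0)\le w+\frac12\sqrt{|\mathcal Z|2^{-k_0}}$, which tends to $w$.

Write $|\mathcal B|/|\mathcal X|=\sin^2\vartheta$ and $\varepsilon=\sin\varphi$, so that $\vartheta+\varphi\le\pi/2$. Let the source be uniform within $\mathcal B$ and within its complement, with total weight $\sin^2(\vartheta+\varphi)$ on $\mathcal B$. Its root fidelity with the uniform distribution is $\cos\varphi$, so $H_{\min}^\varepsilon(X)\ge k_0+r$. The fixed output has probability at least $\sin^2(\vartheta+\varphi)$. Thus $\Delta\ge\sin^2(\vartheta+\varphi)-1/|\mathcal Z|$, and (C1) follows in the limit. ∎

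The second example shows that (7) is nearly attained.

**Proposition 12.** *Let $q\ge2$ be an integer, $a=1/(2q)$ and $0\le\varepsilon<1$. There are $2^*$-universal families with $|\mathcal Z|\to\infty$, and normalised states with $H_{\min}^\varepsilon(X|E)\ge k$, where $\frac12\sqrt{|\mathcal Z|2^{-k}}=a$, such that*

$$
\liminf\Delta\ge(1-2a^2)\,\varepsilon^2+a\sqrt{(1-\varepsilon^2)(1+3\varepsilon^2)}. \tag{C2}
$$

**Proof.** Let $L=q^2$, let $M=|\mathcal Z|$ be even, and take $|\mathcal X|=2^k=ML$. Draw the hash function as follows:

- With probability $1-1/M$, choose it uniformly among the functions for which half of the preimages have size $L+q$ and half have size $L-q$.
- With probability $1/M$, choose it uniformly among the functions whose preimages all have size $L$.

The probabilities are rational, so a uniform seed can implement this choice. Two distinct inputs collide with probability $L/(ML-1)$ in the first case and $(L-1)/(ML-1)$ in the second. The mixture has collision probability exactly $1/M$.

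Put $g=\sqrt{1-\varepsilon^2}$ and $\rho_x=|\psi_x\rangle\langle\psi_x|/(ML)$, where $|\psi_x\rangle=g|\bot\rangle+\varepsilon|x\rangle$ and the vectors $|\bot\rangle,|x\rangle$ are orthonormal. This state is at purified distance $\varepsilon$ from $\pi_X\otimes|\bot\rangle\langle\bot|$, so $H_{\min}^\varepsilon(X|E)\ge k$.

For a fixed $h$, the error is $\sum_z\operatorname{Tr}(Y_z)_+$, where $Y_z=\sum_{x\in h^{-1}(z)}\rho_x-\rho_E/M$. Compress $Y_z$ to the span of $|\bot\rangle$ and the vectors $|x\rangle$ with $h(x)=z$. This cannot increase the trace of its positive part. As $M\to\infty$, the compression of $ML\,Y_z$ converges to

$$
\sum_{x\in h^{-1}(z)}|\psi_x\rangle\langle\psi_x|-Lg^2|\bot\rangle\langle\bot|.
$$

Suppose the preimage has size $L+y$. Then this operator has the eigenvalue $\varepsilon^2$ on a subspace of dimension $L+y-1$. On the remaining two dimensions it equals

$$
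\begin{pmatrix}g^2y&g\varepsilon\sqrt{L+y}\\g\varepsilon\sqrt{L+y}&\varepsilon^2\end{pmatrix},
$$

whose larger eigenvalue is $\frac12\big[g^2y+\varepsilon^2+\sqrt{(g^2y+\varepsilon^2)^2+4g^2\varepsilon^2L}\,\big]$.

Now average over $y=\pm q$. The function $u\mapsto\sqrt{u^2+4g^2\varepsilon^2L}$ is even and convex, so the average of the two square roots is at least its value at $u=g^2q$. We obtain

$$
\liminf_{M\to\infty}\Delta\ge\frac1L\Big[\varepsilon^2\big(L-\tfrac12\big)+\tfrac12\sqrt{g^4L+4g^2\varepsilon^2L}\Big].
$$

Since $1/(2L)=2a^2$ and $g^4+4g^2\varepsilon^2=(1-\varepsilon^2)(1+3\varepsilon^2)$, this is (C2). ∎
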